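\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jr}{\la r\ra}
\newcommand{\ang}{{\nabla\mkern-13mu/\,}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
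\numberwithin{equation}{section}

\begin{document}

\title[Quasilinear waves on Kerr with non-localised data]{Global solutions with non-localised data for cubic and higher order quasilinear wave equations on Kerr and other asymptotically flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence, integrated local energy decay and scattering for quasilinear wave equations on every subextremal Kerr spacetime, when the nonlinearity is at least cubic in the derivatives of the solution. The data are only assumed small in a standard Sobolev space: no spatial weight, angular regularity or null condition is needed. The result follows from a general theorem on stationary asymptotically flat spacetimes of nonnegative mass, in which the linear local energy estimate may lose any finite number of derivatives.
\end{abstract}

\maketitle

\section{Introduction}

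This paper concerns small solutions of cubic and higher order quasilinear wave equations on asymptotically flat spacetimes in three space dimensions, with rotating black holes as the main example. The global theory of these equations rests on decay rates in time, which come from localisation of the data. Our aim is to show that localisation is unnecessary. The data may contain radiation that reaches the black hole, or focuses far away from it, at arbitrarily late times, and the solution is still global and disperses.

Our starting point is the work of Looi \cite{Loo}, who derives pointwise decay rates for cubic and higher order equations assuming global existence, uniform energy bounds and finite local energy norms for the solution and its vector fields. For the solution and its ordinary derivatives, we prove these three properties from the smallness of an unweighted norm of the data.

Let $\Sigma$ be either $\R^3$ or $\{x\in\R^3:|x|\ge r_0\}$, where $r_0>0$. We consider
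\[
P=\pa_\alpha g^{\alpha\beta}(x)\pa_\beta\qquad\text{on }\R\times\Sigma .
\]
Up to a positive factor, the wave operator of a stationary metric has this form. The Cauchy problem is
\begin{equation}\label{eq:problem}
\begin{cases}
P\phi=h^{\alpha\beta}(t,x,\phi,\pa\phi)\,\pa_\alpha\pa_\beta\phi+F(t,x,\phi,\pa\phi),\\
(\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1),
\end{cases}
\end{equation}
with $h=O(|\pa\phi|^2)$ and $F=O(|\pa\phi|^3)$. Informally, Theorem \ref{thm:main} says that small Sobolev data give global scattering solutions if linear waves decay locally and light rays of nonpositive energy are red-shifted. Theorem \ref{thm:kerr} says that this covers Kerr in the whole range $|a|<M$.

\subsection*{History of related problems}
On Minkowski space, global existence for cubic equations with small localised data is classical, and is contained in the theorems of Christodoulou \cite{Ch} and Klainerman \cite{K}. Without localisation, the usual energy argument asks for the $L^2_tL^\infty_x$ Strichartz estimate. In three dimensions this estimate is false \cite{KM}, even at a fixed frequency \cite{Mo}. Angular regularity restores it \cite{MNNO}; see \cite{ZZ} for a recent use of angular regularity in a quasilinear problem. Gao, Li and Yin \cite{GLY} prove almost global existence for cubic quasilinear systems with unweighted data, and global existence with an arbitrarily small power weight. They leave the unweighted global problem open. Ifrim and Tataru have developed a global theory with non-localised data for cubic Schr\"odinger flows; see \cite{IT}.

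On black holes, Luk \cite{Luk} treated semilinear null forms on slowly rotating Kerr, and Lindblad and Tohaneanu \cite{LT} treated quasilinear equations close to Schwarzschild. The closest results to ours are due to Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT1,DHRT2}, who prove global existence for quasilinear equations on Kerr, for all $|a|<M$ in \cite{DHRT2}. They allow quadratic terms with a null condition, and assume that $r^p$-weighted energies of the data are small. Weighted spaces are also the setting of Hintz's recent nonlinear theory \cite{Hi} and of the late-time asymptotics of Luk and Oh \cite{LO}. Unweighted data have been treated for power nonlinearities by Strichartz estimates \cite{MMTT,To}. We know of no such result for a quasilinear equation on an asymptotically flat black hole, Schwarzschild included.

\subsection*{Setup and statement of main theorem}
We write $r=|x|$, $\jr=(1+r^2)^{1/2}$, $\pa=(\pa_t,\nabla)$ and $\Box=-\pa_t^2+\Delta$. The symbol $\pa^{\le m}\phi$ denotes the collection of all spacetime derivatives of $\phi$ of order at most $m$.

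\begin{definition}[The nonlinearity]\label{def:N}
The unknown $\phi$ takes values in $\R^d$, and $h^{\alpha\beta}=h^{\beta\alpha}$ are symmetric $d\times d$ matrices. The functions $h$ and $F$ are smooth and bounded, with bounded derivatives of every order, on $\{|\phi|+|\pa\phi|\le1\}$. They satisfy $|h|\ls|\pa\phi|^2$ and $|F|\ls|\pa\phi|^3$ there.
\end{definition}

\subsection*{Local energy norms}
For dyadic $R\ge1$ let $A_R=\{R\le\jr<2R\}$. On a time interval $I$,
\begin{gather*}
\|\phi\|_{LE}=\sup_R\|\jr^{-1/2}\phi\|_{L^2(I\times A_R)},\qquad
\|f\|_{LE^*}=\sum_R\|\jr^{1/2}f\|_{L^2(I\times A_R)},\\
\|\phi\|_{LE^1}=\|\pa\phi\|_{LE}+\|\jr^{-1}\phi\|_{LE}.
\end{gather*}

\subsection*{Assumptions on $P$}
The matrix $g^{\alpha\beta}(x)$ is smooth and symmetric, has signature $(-,+,+,+)$, and $g^{00}<0$. For $\xi\ne0$ let $E(x,\xi)$ be the larger root of
\[
g^{00}E^2-2g^{0j}\xi_jE+g^{ij}\xi_i\xi_j=0 .
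\]
This is the conserved energy of a future directed light ray. Parametrised by $t$, the rays are the integral curves of $H_E=\pa_\xi E\cdot\pa_x-\pa_xE\cdot\pa_\xi$.

\begin{itemize}
\item[(A1)] \emph{Asymptotic flatness.} There are $M\ge0$ and $0<\sigma\le1$ such that, for large $r$ and every $J$,
\[
\big|\pa^J\big(g^{\alpha\beta}-\mathrm{diag}(-1-4M/r,1,1,1)\big)\big|\ls_J r^{-1-\sigma-|J|}.
\]
\item[(A2)] \emph{Outflow.} If $\Sigma\ne\R^3$, then $H_Er<0$ at $r=r_0$. Thus the boundary is spacelike and carries no boundary condition.
\item[(A3)] \emph{Red-shift at nonpositive energy.} There is a smooth function $\varpi(x,\xi)>0$, homogeneous of degree one in $\xi\ne 0$, with $H_E\varpi<0$ on $\{E\le0\}$.
\item[(A4)] \emph{Local energy decay with loss.} For all $R$ and $m$ there is $m'$ with the following property. If $f\in C_c^\infty((0,\infty)\times\Sigma)$ is supported in $\{r\le R\}$, and $Pz=f$ with zero data, then
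\[
\|\pa^{\le m}z\|_{L^2(\R^+\times\{r\le R\})}\ls_{R,m}\|\pa^{\le m'}f\|_{L^2}.
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A4)}. There is an integer $N$, depending only on $P$, such that for $h,F$ as in Definition \ref{def:N} there is $\eps_0>0$ with the following property. If $\phi_0\in L^6(\Sigma)$ and
\begin{equation}\label{data}
\eps:=\|\nabla\phi_0\|_{H^N(\Sigma)}+\|\phi_1\|_{H^N(\Sigma)}\le\eps_0,
\end{equation}
then \eqref{eq:problem} has a unique global solution with $\pa\phi\in C([0,\infty);H^N)$, and
\begin{equation}\label{mainbound}
\|\pa^{\le N}\pa\phi\|_{L^\infty L^2}+\|\pa^{\le5}\phi\|_{LE^1}+\|\pa^{\le5}\pa\phi\|_{L^4(\R^+\times\Sigma)}\ls\eps .
\end{equation}
As $t\to\infty$, both $\phi$ and $\pa\phi$ tend to zero uniformly. Moreover, $\|\pa(\phi-w)(t)\|_{L^2(\Sigma)}\to0$ for a finite energy solution $w$ of $P_1w=0$. Here $P_1$, defined in \eqref{models}, is a small perturbation of $\Box$ on $\R^{1+3}$ that equals $P$ for large $r$.
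\end{theorem}

\begin{theorem}\label{thm:kerr}
Let $g_K$ be a Kerr metric with $|a|<M$, extended across the future event horizon in the coordinates of Section \ref{sec:kerr}. Then the conclusions of Theorem \ref{thm:main} hold for
\[
\Box_{g_K}\phi=h^{\alpha\beta}(t,x,\phi,\pa\phi)\,\pa_\alpha\pa_\beta\phi+F(t,x,\phi,\pa\phi).
\]
\end{theorem}

\begin{remark}
Examples are $\Box_{g_K}\phi=\pm(\pa_t\phi)^3$, $\Box_{g_K}\phi=(\pa_t\phi)^2\pa_t^2\phi$, and the scalar Born--Infeld equation on Kerr. If $\Sigma=\R^3$ and $\pa_t$ is timelike, then (A2) and (A3) are vacuous. In that case any trapping compatible with (A4) is allowed.
\end{remark}

\begin{remark}
Some restriction on undifferentiated factors is necessary. If $\phi$ solves $\Box\phi=-\phi^3$ with $C_c^\infty$ data and blows up, then $L^{-1}\phi(t/L,x/L)$ also blows up and has $\eps=O(L^{-1/2})$. We do not treat quadratic terms, or the time-dependent backgrounds of \cite{Loo}, and we make no attempt to optimise $N$.
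\end{remark}

\subsection{Outline of the paper}
We replace the $L^2_tL^\infty_x$ norm by the supremum of the $L^2$ norms along causal curves. This is enough to build a bounded weight for the energy estimate, in the spirit of Alinhac's ghost weight \cite{Al}. On a black hole three further difficulties appear: the mass is a long-range perturbation, trapping loses derivatives, and the conserved energy is indefinite. From \cite{DHRT1,DHRT2} we take the scheme of pairing a linear estimate that loses derivatives with a separate top order estimate.

\begin{itemize}
\item Section \ref{sec:notation} introduces the model operators and the norms.
\item Section \ref{sec:free} bounds free waves along causal curves.
\item Section \ref{sec:mass} deals with the mass. Local energy decay implies the bound along causal curves, because the outgoing and incoming parts of a wave agree with two logarithmically shifted free waves, up to errors that are square summable over dyadic regions.
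\item Section \ref{sec:linear} proves the linear estimate for $P$, with loss of derivatives.
\item Section \ref{sec:energy} proves the top order estimate. Assumption (A3) controls the part of phase space where the energy is not positive, and the conserved energy controls the rest. No analysis of the trapped set is needed.
\item Section \ref{sec:proof} closes the continuity argument.
\item Section \ref{sec:kerr} verifies the assumptions for Kerr.
\end{itemize}

\section{Notation}\label{sec:notation}

\subsection{Model operators}
Let $R_1$ be large. Let $0\le\chi_1\le1$ be a fixed smooth function of $r/R_1$ that vanishes for $r\le2R_1$ and equals $1$ for $r\ge3R_1$. With $m^{\alpha\beta}$ the Minkowski metric, put
\begin{equation}\label{models}
\begin{gathered}
n=1+2M\chi_1/r,\qquad \vartheta(r)=\int_0^r(n-1)\,dr',\qquad P_0=-n^2\pa_t^2+\Delta,\\
P_1=\pa_\alpha g_1^{\alpha\beta}\pa_\beta,\qquad g_1^{\alpha\beta}=\chi_1g^{\alpha\beta}+(1-\chi_1)m^{\alpha\beta}.
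\end{gathered}
\end{equation}
Then $P_1-P_0$ is in divergence form, with coefficients $O(\jr^{-1-\sigma})$. Also put
\[
\nu_0=\big(1-(R_1/r)^{1+\sigma}\big)_+,\qquad \nu=\nu_0+n-1 .
\]
By (A1), a causal vector $(1,\mathsf v)$ at large $r$ satisfies $|\mathsf v|\le1-2M/r+Cr^{-1-\sigma}$. We fix $R_1$ so large that $n\le3/2$ and the following two statements hold.

First, on $\{r\ge R_1\}\subset\Sigma$ the matrix $g^{ij}$ is uniformly positive, $\pa_t$ is uniformly timelike, and
\begin{equation}\label{speed}
\nu|\mathsf v|\le1\quad\text{for every causal vector }(1,\mathsf v).
\end{equation}
Second, on time intervals of length at least one that contain $t_0$,
\begin{equation}\label{LE1}
\|\pa^{\le m}w\|_{LE^1}+\|\pa^{\le m}\pa w\|_{L^\infty L^2}\ls_m\|\pa^{\le m}\pa w(t_0)\|_{L^2}+\|\pa^{\le m}P_1w\|_{LE^*}.
\end{equation}
For $m=0$ this is the local energy estimate for small asymptotically flat perturbations of $\Box$ \cite{MS,MT,MST}. The general case follows by commuting with $\pa_t$ and using the ellipticity of $g_1^{ij}$. The same estimate holds for $\Box$.

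\subsection{Norms along curves}
A locally Lipschitz curve $\gamma:\R\to\R^3$ is \emph{admissible} if $\nu(\gamma)|\gamma'|\le1$ almost everywhere. There is no constraint in $\{r\le R_1\}$, where $\nu=0$. Define
\begin{gather*}
\mu[v](t,x)=\int_{\R^{1+3}}e^{-|(t-s,x-y)|}|v(s,y)|^2\,ds\,dy,\\
\|v\|_{\cC}^2=\sup_{\gamma\text{ admissible}}\int\mu[v](t,\gamma(t))\,dt,\qquad
\|v\|_{\cC_0}^2=\sup_{|\gamma'|\le1}\int|v(t,\gamma(t))|^2\,dt .
\end{gather*}
Functions on a subset of $\R^{1+3}$ are extended by zero. The norm $\cC$ is a supremum of weighted $L^2$ norms, and $\|v\|_\cC\ls\|v\|_{L^2}$. Our low order norm is
\[
\|\phi\|_{X_m}=\|\pa^{\le m}\phi\|_{LE^1}+\|\pa^{\le m}\pa\phi\|_{L^\infty L^2\cap L^4\cap\,\cC}.
\]

\section{Free waves along causal curves}\label{sec:free}

\begin{lemma}\label{lem:free}
We have $\|e^{\pm it|D|}f\|_{L^4\cap\,\cC_0}\ls\|f\|_{\dot H^{1/2}}+\|f\|_{\dot H^{3/2}}$.
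\end{lemma}

\begin{proof}
The $L^4$ bound is Strichartz's inequality. For $\cC_0$ it suffices to show
\begin{equation}\label{unit}
\|e^{it|D|}e^{\Delta/8}f\|_{\cC_0}\ls\|f\|_{L^2}.
\end{equation}
Indeed, scaling then gives the bound $\lambda\|f\|_{L^2}$ at frequency $\lambda$, and these bounds can be summed over dyadic $\lambda$.

Fix $\gamma$ with $|\gamma'|\le1$. In the dual form of \eqref{unit} we may use real test functions $q\in C_c(\R)$. We must therefore prove
\[
\iint_{s<t}q(t)q(s)K(t-s,\gamma(t)-\gamma(s))\,ds\,dt\ls\|q\|_{L^2}^2,\qquad K=\cos(t|D|)e^{-|x|^2}.
\]
Explicitly, $K=\big(\beta(t+r)-\beta(t-r)\big)/2r$ with $\beta(s)=se^{-s^2}$. Hence
\[
|K|\ls e^{-t^2/8}+\beta(t-r)/t\qquad\text{for }r\le t .
\]
The first term is handled by Young's inequality. For the second, let
\[
\delta(s,t)=t-s-|\gamma(t)-\gamma(s)|\ge0 .
\]
By the triangle inequality, $\delta(s,t)\ge\delta(s,t')+\delta(t',t)$ for $s\le t'\le t$.

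Given $\delta_0>0$, split an interval containing $\supp q$ into consecutive intervals $I_j=[t_j,t_{j+1}]$ with $\delta(t_j,t_{j+1})=\delta_0$, except that the last value may be smaller. If $s\in I_i$, $t\in I_j$ and $\delta_0<\delta(s,t)\le2\delta_0$, then $1\le j-i\le3$. Hilbert's inequality on each pair of intervals gives
\[
\iint_{\delta_0<\delta\le2\delta_0}\frac{|q(t)q(s)|}{t-s}\,ds\,dt\le\pi\sum_{1\le j-i\le3}\|q\|_{L^2(I_i)}\|q\|_{L^2(I_j)}\le3\pi\|q\|_{L^2}^2 .
\]
Since $\beta(0)=0$ and $\sum_{\delta_0\in2^{\mathbb Z}}\sup_{[\delta_0,2\delta_0]}\beta<\infty$, this proves \eqref{unit}.
\end{proof}

\begin{lemma}\label{lem:block}
If $\Box e=\pa_\alpha G^\alpha+G'$ on $\R^{1+3}$, then
\[
\|e\|_{L^4\cap\,\cC_0}\ls\|\jr^{-1/2}\pa^{\le2}e\|_{L^2}+\|\jr^{1/2}\pa^{\le2}G\|_{L^2}+\|\jr\pa^{\le2}G'\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Take a partition of unity $\chi_Q$ adapted to boundedly overlapping regions $Q$, on each of which $\jr\sim R$ and $t$ ranges over an interval of length $\sim R$. Then $\Box(\chi_Qe)=\pa_\alpha G_Q^\alpha+G_Q'$, where
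\[
G_Q^\alpha=\chi_QG^\alpha+2(\pa^\alpha\chi_Q)e,\qquad G_Q'=\chi_QG'-(\pa_\alpha\chi_Q)G^\alpha-(\Box\chi_Q)e .
\]
Thus $\chi_Qe=\pa_\alpha\Box^{-1}G_Q^\alpha+\Box^{-1}G_Q'$, with $\Box^{-1}$ the forward solution operator. For functions supported in $\{r\ls R\}$ we have $\|\cdot\|_{\dot H^{-1/2}}\ls\|\cdot\|_{L^{3/2}}\ls R^{1/2}\|\cdot\|_{L^2}$. Lemma \ref{lem:free}, Duhamel's formula and Cauchy--Schwarz in time therefore give
\[
\|\chi_Qe\|_{L^4\cap\,\cC_0}\ls R^{1/2}\|G_Q\|_{L^2H^2}+R\|G_Q'\|_{L^2H^1}.
\]
Square and sum, using $|e|^2\ls\sum_Q|\chi_Qe|^2$.
\end{proof}

The next lemma relies on the sign of the mass.

\begin{lemma}\label{lem:shift}
For $\iota\in\{0,1\}$ we have $\|v(t-\iota\vartheta(r),x)\|_{\cC}\ls\|v\|_{\cC_0}$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=\frac xr\int_0^r\nu_0$. Since $\nu_0$ is nondecreasing and $1-\nu_0$ is integrable, $|D\Psi|\le\nu_0$ and $|\Psi(x)-x|\ls1$. For admissible $\gamma$ put $\tau(t)=t-\iota\vartheta(|\gamma(t)|)$. As $0\le n-1\le\nu_0$, we have $1/2\le\tau'\le3/2$, and
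\[
\tau'\ge1-(n-1)|\gamma'|\ge\nu_0|\gamma'|\ge|(\Psi\circ\gamma)'| .
\]
So $\Psi\circ\gamma$ is $1$-Lipschitz as a function of $\tau$. Since $|\vartheta'|\le1/2$, the value of $\mu[v(t-\iota\vartheta,x)]$ at $(t,\gamma(t))$ is
\[
\ls\int e^{-|(s,y)|/2}\,\big|v\big(\tau(t)+s,\Psi(\gamma(t))+y\big)\big|^2\,ds\,dy .
\]
Integrate in $t$ and use the translation invariance of $\cC_0$.
\end{proof}

\section{From local energy decay to bounds along causal curves}\label{sec:mass}

In this section $\delta=\sigma/2$, and all norms are taken over $\R^{1+3}$.

\begin{proposition}\label{prop:mass}
We have
\[
\|\pa v\|_{L^4\cap\,\cC}\ls\cN:=\|\pa^{\le10}v\|_{LE^1}+\|\jr^{1/2+\delta}\pa^{\le10}P_1v\|_{L^2}.
\]
\end{proposition}

Lemma \ref{lem:block} cannot be applied to $\pa v$, because the $LE$ norm is a supremum over dyadic radii and not a square sum. We first identify the part of $\pa v$ responsible for the divergence of that sum.

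\subsection{Separation of variables}
Let $f=P_0v$. Expand $rv$ and $rf$ in the functions $e^{-i\omega t}Y_{\ell j}$, where $Y_{\ell j}$ are the spherical harmonics. The coefficients $\psi(r)$ and $q(r)$ satisfy
\begin{equation}\label{ode}
\psi''+(n^2\omega^2-\lambda^2r^{-2})\psi=q,\qquad\lambda^2=\ell(\ell+1).
\end{equation}
Define $\fe=\fe(\omega,\ell,j)\ge0$ by
\begin{align*}
\fe^2=\liminf_{r\to\infty}\big(|\psi'|^2+\omega^2|\psi|^2\big)
&+\int_0^\infty\jr^{-1-2\delta}\Big(|\psi'|^2+\Big(\omega^2+\frac{1+\lambda^2}{r^2}\Big)|\psi|^2\Big)dr\\
&+\int_0^\infty\jr^{1+2\delta}|q|^2\,dr .
\end{align*}
Plancherel's theorem, Hardy's inequality near $r=0$, and Fatou's lemma for the averages over $[R,2R]$ give
\begin{equation}\label{sume}
\sum_{\ell,j}\int\fe^2\,d\omega\ls\|v\|_{LE^1}^2+\|\jr^{1/2+\delta}P_0v\|_{L^2}^2 .
\end{equation}
For $\omega\ne0$ let $b=\max(1,2(1+\lambda)/|\omega|)$. For $r\ge b$ put
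\[
k=\omega\sqrt{n^2-\lambda^2/(\omega r)^2},\qquad
\Theta(r)=\omega(r+\vartheta(r))+\int_r^\infty(n\omega-k)\,dr' .
\]
Then $|k|\sim|\omega|$ and $\Theta'=k$. The coefficient of $-r(\pa_t-\pa_r)v$ is $z=\psi'+i\omega\psi-\psi/r$.

\begin{lemma}\label{lem:ode}
If $\fe<\infty$, the limit $c=\lim_{r\to\infty}e^{-i\Theta}(\psi'+ik\psi)$ exists. Uniformly in $\omega\neq0$ and $\ell$,
\[
|c|^2+\int_{1/2}^\infty\frac{\lambda^2}{r^3}|\psi|^2\,dr+\int_1^\infty\big|z-\mathbf 1_{r\ge b}\,ce^{i\Theta}\big|^2\,\frac{dr}r\ls\fe^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the angular term.} The function $Q=|\psi'|^2+(n^2\omega^2-\lambda^2r^{-2})|\psi|^2$ satisfies
\[
Q'=2\lambda^2r^{-3}|\psi|^2+(n^2)'\omega^2|\psi|^2+2\re(q\bar\psi').
\]
The last two terms have $L^1$ norm $O(\fe^2)$. We have $|Q|+|\psi|^2\ls\fe^2$ at some point of $[1/4,1/2]$, and $\liminf_{r\to\infty}Q\le C\fe^2$. This bounds the first integral in the lemma, and then $\sup|Q|$ to the right of that point. In particular,
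\begin{equation}\label{ell0}
|\psi'|+|\omega\psi|+|\psi|/r\ls\fe\qquad\text{if }\ell=0,\ r\ge1/2 .
\end{equation}

\emph{Step 2: the region $r\ge b$.} The function $y=\psi'+ik\psi$ solves $y'-iky=q+ik'\psi$, and $|k'|\ls|\omega|r^{-2}+b\lambda r^{-3}$. By Cauchy--Schwarz and Step 1,
\[
\int_r^\infty|q|+|k'\psi|\,dr'\ls\fe\,(r^{-\delta}+b/r).
\]
So $c$ exists, $|c|\ls\fe$, and $|y-ce^{i\Theta}|\ls\fe(r^{-\delta}+b/r)$. This error is $O(\fe)$ in $L^2([b,\infty),dr/r)$. The same is true of
\[
|y-z|\ls(|\omega|+\lambda+1)|\psi|/r .
\]
Here we use the definition of $\fe$, Step 1, and, when $\ell=0$, the bound $|\psi|\ls b\fe$ from \eqref{ell0}.

\emph{Step 3: the region $1\le r<b$.} Here $|\omega|\le2(1+\lambda)/r$. Suppose that $\ell\ge1$. Then $|\omega\psi|+|\psi|/r\ls\lambda|\psi|/r$, which is controlled by Step 1. Testing \eqref{ode} against $\bar\psi$ times the square of a cutoff gives, for $1\le R\le b$,
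\[
\int_R^{2R}|\psi'|^2\,\frac{dr}r\ls\int_{R/2}^{4R}\frac{\lambda^2}{r^3}|\psi|^2+r|q|^2\,dr .
\]
We sum this over dyadic $R$.

If $\ell=0$, we integrate $(r\psi'-\psi)'=rq-rn^2\omega^2\psi$ from $r=1/2$ and use \eqref{ell0}. The result is $|z|\ls\fe(r^{-\delta}+|\omega|r)$, which is $O(\fe)$ in $L^2([1,b],dr/r)$.
\end{proof}

\subsection{Comparison with a free wave}
\begin{proof}[Proof of Proposition \ref{prop:mass}]
Let $\theta(x)$ be a smooth vector field equal to $x/r$ for $r\ge1$. Put $L_\pm=\pa_t\pm\theta\cdot\nabla$ and $\ang=\nabla-\theta(\theta\cdot\nabla)$. It suffices to estimate $\ang v$ and $L_\pm v$.

Both $P_1-P_0$ and $[P_0,\pa]$ have coefficients $O(\jr^{-1-\sigma})$ and no zeroth order term. Hence $\jr^{1/2+\delta}\pa^Jf$ and $\jr^{1/2+\delta}P_0\pa^Jv$ are $O(\cN)$ in $L^2$ for $|J|\le8$. Applying \eqref{sume} and Lemma \ref{lem:ode} to $\pa^Jv$ gives
\begin{equation}\label{angular}
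\|\jr^{-1/2}\pa^{\le8}\ang v\|_{L^2}^2+\sum_{\ell,j}\int\la\omega\ra^{16}\fe^2\,d\omega\ls\cN^2 .
\end{equation}

\emph{Step 1: the angular derivatives.} Call a function \emph{acceptable} if it equals $\pa_\alpha G^\alpha+G'$ with
\[
\|\jr^{1/2}\pa^{\le4}G\|_{L^2}+\|\jr\pa^{\le4}G'\|_{L^2}\ls\cN .
\]
Since $\Box e=P_0e+\pa_t((n^2-1)\pa_te)$, Lemmas \ref{lem:block} and \ref{lem:shift} yield the following criterion:
\begin{equation}\label{criterion}
P_0e\text{ acceptable and }\|\jr^{-1/2}\pa^{\le3}e\|_{L^2}\ls\cN\quad\Longrightarrow\quad\|e\|_{L^4\cap\,\cC}\ls\cN .
\end{equation}
Let $Z=Z^\alpha(x)\pa_\alpha$ be $L_\pm$ or a component of $\ang$. Then
\begin{align*}
P_0Zv={}&\pa_\alpha\big(Z^\alpha f+2\nabla Z^\alpha\cdot\nabla v\big)+\pa_t\big(Z(n^2)\pa_tv\big)\\
&-(\pa_\alpha Z^\alpha)f-2\nabla(\pa_\alpha Z^\alpha)\cdot\nabla v+(\Delta Z^\alpha)\pa_\alpha v .
\end{align*}
For $r\ge1$ the $Z^\alpha$ are homogeneous of degree zero, so $\nabla Z^\alpha\cdot\nabla v=O(r^{-1})\ang v$. By \eqref{angular}, $P_0Zv$ is acceptable. In particular \eqref{criterion} applies to $\ang v$.

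\emph{Step 2: the free wave.} With $c=c(\omega,\ell,j)$ from Lemma \ref{lem:ode}, let $w$ be the solution of $\Box w=0$ for which $rw$ has coefficients $i^\ell c\,r\,\mathsf j_\ell(\omega r)$. Here $\mathsf j_\ell$ is the spherical Bessel function. By Plancherel's theorem for the Hankel transform and \eqref{angular}, $\|\pa w(0)\|_{H^8}\ls\cN$. Hence $\|\pa^{\le8}w\|_{LE^1}\ls\cN$.

Lemma \ref{lem:ode}, \eqref{angular} and the computation in Step 1 apply to $w$, with $n=1$. Let $\Theta_0$ be the corresponding phase. Since $s\,\mathsf j_\ell(s)=\sin(s-\ell\pi/2)+O(1/s)$, with a similar expansion for its derivative, the limit associated with $w$ is the same number $c$. The identity $n\omega-k=\lambda^2r^{-2}/(n\omega+k)$ and the bound $n-1\ls1/r$ give
\[
|\Theta-\omega\vartheta-\Theta_0|\ls\int_r^\infty\frac{\lambda^2}{|\omega|s^3}\,ds\ls|\omega|\,\frac{b^2}{r^2},\qquad r\ge b .
\]
Write $V=L_-w$, and let a tilde denote composition with the map $(t,x)\mapsto(t-\vartheta(r),x)$. This composition multiplies coefficients by $e^{i\omega\vartheta}$. Put
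\[
e=L_-v-\tilde V .
\]
In Lemma \ref{lem:ode} for $v$ and for $w$, the leading terms now cancel up to $O(|\omega|\fe)$ in $L^2(dr/r)$. Summing over the modes, and using the $LE^1$ bounds for $r\le1$, we obtain
\begin{equation}\label{etime}
\|\jr^{-1/2}\pa_t^{\le4}e\|_{L^2}\ls\cN .
\end{equation}

\emph{Step 3: the equation for $e$.} Since $\vartheta'=n-1$, the chain rule gives
\[
P_0\tilde V=\Big(\Box V-\pa_t\big(2(n-1)L_+V+(\Delta\vartheta)V\big)\Big)^{\sim}.
\]
The term $\Box V$ is acceptable by Step 1, and $\Delta\vartheta=O(\jr^{-2})$. On the support of $n-1$,
\[
L_+V=(\pa_t^2-\pa_r^2)w=\ang\cdot\ang w+2r^{-1}\pa_rw .
\]
By \eqref{angular} for $w$, the remaining terms are therefore acceptable too. The shift preserves acceptability, because $(\pa_iG)^\sim=\pa_i\tilde G+\pa_t(\tilde G\,\pa_i\vartheta)$. So $P_0e$ is acceptable.

Elliptic estimates on unit balls for $\Delta e=P_0e+n^2\pa_t^2e$ now upgrade \eqref{etime} to $\|\jr^{-1/2}\pa^{\le3}e\|_{L^2}\ls\cN$. By \eqref{criterion}, $\|e\|_{L^4\cap\,\cC}\ls\cN$. Since $|V|\ls|\pa w|$, Lemmas \ref{lem:free} and \ref{lem:shift} give the same bound for $\tilde V$, and hence for $L_-v$.

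Finally, $P_0$ and the norms are invariant under $t\mapsto-t$. This gives the bound for $L_+v$.
\end{proof}

\section{The linear estimate with loss of derivatives}\label{sec:linear}

The gluing argument in this section follows the one used for Strichartz estimates by Smith and Sogge \cite{SS} and Burq \cite{Bu}.

\begin{proposition}\label{prop:linear}
For every $m$ there is $m'$ such that, on $[0,T]\times\Sigma$ and uniformly in $T\ge1$,
\[
\|\phi\|_{X_m}\ls\|\pa\phi(0)\|_{H^{m'}}+\|\pa^{\le m'}P\phi\|_{L^{4/3}}
\]
whenever $\phi(0)\in L^6$.
\end{proposition}

\begin{proof}
The value of $m'$ may increase from line to line.

\emph{Step 1: $P_1$ with a decaying source.} Apply Proposition \ref{prop:mass} to the derivatives of $w$, noting that $[P_1,\pa]$ has coefficients $O(\jr^{-2})$. With \eqref{LE1} this gives, on $\R^{1+3}$,
\begin{equation}\label{P1a}
\|w\|_{X_m}\ls\|\pa w(0)\|_{H^{m'}}+\|\jr\pa^{\le m'}P_1w\|_{L^2}.
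\end{equation}

\emph{Step 2: $P_1$ with a source in $L^{4/3}$.} The equation $P_1w=0$ defines a unitary group $U(t)=e^{t\mathcal A}$ on $\cH=\dot H^1\times L^2$, with the energy $\int|g_1^{00}||\pa_tw|^2+g_1^{ij}\pa_iw\pa_j\bar w\,dx$. By ellipticity, the graph norm of $\mathcal A^j$ is equivalent to $\|\pa w\|_{H^j}$. By \eqref{P1a} there is $j_0$ such that the solution $U(t)(1+\mathcal A)^{-j_0}\Phi$ satisfies $\|\pa w\|_{L^4}\ls\|\Phi\|_\cH$.

Let $\mathbf f=(0,f/g_1^{00})$. Pair the last solution with $(1-\mathcal A)^{j+j_0}\mathbf f$, and recall that $\mathcal A$ is a skew-adjoint differential operator. We get
\begin{equation}\label{dual}
\Big\|(1-\mathcal A)^j\int U(-s)\mathbf f(s)\,ds\Big\|_\cH\ls\|\nabla^{\le j+j_0}f\|_{L^{4/3}}.
\end{equation}
Together with \eqref{P1a}, this bounds $\int U(t-s)\mathbf f(s)\,ds$ in $X_m$.

The Christ--Kiselev lemma \cite{CK} states that restricting the kernel to $s<t$ preserves boundedness from $L^p_t$ to $L^q_t$, for Banach space valued functions, if $p<q$. We apply it with $p=4/3$ to the $L^4$ norm, and to each of the weighted $L^2$ norms that make up $LE^1$ and $\cC$. The $L^\infty L^2$ bound follows directly from \eqref{dual}. This controls the spatial derivatives of $(w,\pa_tw)$. Further time derivatives are recovered from the equation, using Sobolev embedding for the source. Thus, for $t\ge0$,
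\begin{equation}\label{P1b}
\|w\|_{X_m}\ls\|\pa w(0)\|_{H^{m'}}+\|\pa^{\le m'}P_1w\|_{L^{4/3}}.
\end{equation}

\emph{Step 3: gluing.} Extend the data to $\R^3$ and $f=P\phi$ to $\R^{1+3}$, with comparable norms. Continue $\phi$ to all $t\ge0$ as the solution of $P\phi=f$. Let $P_1w=f$ with the extended data. Let $\chi(r)$ vanish for $r\le3R_1$ and equal $1$ for $r\ge4R_1$. Then $z=\phi-\chi w$ solves
\[
Pz=(1-\chi)f-[P,\chi]w .
\]
Its data and source are supported in $\{r\le4R_1\}$. By \eqref{P1b}, any prescribed number of their derivatives is bounded in $L^2$ by the right side of the proposition.

The energy inequality controls $z$ for $t\le1$. Multiplying by a cutoff in $t$, we may therefore assume that $z$ vanishes for $t\le1/2$. Assumption (A4), extended by density, now bounds any prescribed number of derivatives of $z$ in $L^2(\R\times\{r\le4R_1\})$. This controls $(1-\chi)z$ in $X_m$, by Sobolev embedding. It also controls $P_1(\chi z)=\chi Pz+[P,\chi]z$, which is supported in $\{r\le4R_1\}$. So \eqref{P1a} applies to $\chi z$.
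\end{proof}

\section{The energy estimate without loss of derivatives}\label{sec:energy}

Let $\phi$ solve \eqref{eq:problem} on $[0,T]\times\Sigma$, where $T\ge1$, with $\pa\phi\in C([0,T];H^j)$ for every $j$. Let $N>m\ge5$, and set
\[
\mu=\mu[\pa^{\le5}\pa\phi],\qquad
\cE_k=\sup_{t\le T}\|\pa^{\le k}\pa\phi(t)\|_{L^2}^2,\qquad
\cG=\int_0^T\!\!\int_\Sigma\mu\,|\pa^{\le N}\pa\phi|^2\,dx\,dt .
\]
As in \eqref{data}, $\eps$ is the norm of the data.

\begin{proposition}\label{prop:energy}
There is $m\ge5$, depending only on $P$, such that for each $N>m$ the following holds with a sufficiently small $\eps_1$ independent of $T$. If
\begin{equation}\label{boot}
\cE_N^{1/2}+\|\phi\|_{X_m}\le\eps_1,
\end{equation}
then $\cE_N+\cG\ls\eps^2+\|\phi\|_{X_m}^2$.
\end{proposition}

We assume \eqref{boot} throughout the section, and estimate everything by
\[
\cB=\eps^2+\|\phi\|_{X_m}^2+\cG+\eps_1^2\cE_N .
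\]
Implicit constants do not depend on $T$ or $\eps_1$. If there is a boundary, fix $r_1\in(r_0,R_1)$ such that $H_Er<0$ for $r_0\le r\le r_1$. A \emph{boundary cutoff} is a smooth nondecreasing function $\zeta(r)$ that goes from $0$ to $1$, with $\supp\zeta'\subset(r_0,r_1)$. If $\Sigma=\R^3$, take $\zeta=1$ and omit all statements about the layer $r_0\le r\le r_1$.

\subsection{Preliminaries}
Cover $[0,T]\times\Sigma$ by boundedly overlapping unit cubes $Q$, using charts near $r=r_0$. Let $\alpha_Q=\|\pa^{\le2}\pa\phi\|_{L^\infty(Q)}$. Sobolev embedding gives $\alpha_Q^2\ls\mu\ls\eps_1^2$ on $Q$. In particular $|h|+|\pa h|\ls\mu$, where $h$ is evaluated on the solution.

Put $P_h=P-h^{\alpha\beta}\pa_\alpha\pa_\beta$. Every term of the differentiated nonlinearity is bounded by a product of at least three factors of the form $\pa^J\pa\phi$. So the Gagliardo--Nirenberg--Moser inequalities give
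\begin{equation}\label{moser}
\|\pa^{\le N-1}P\phi\|_{L^2(Q)}+\sum_{|J|\le N}\|P_h\pa^J\phi-[P,\pa^J]\phi\|_{L^2(Q)}\ls\alpha_Q^2\|\pa^{\le N}\pa\phi\|_{L^2(Q)}.
\end{equation}
At a fixed time, Sobolev embedding gives $\|\pa^{\le N-1}P\phi\|_{L^2}\ls\eps_1^2\cE_N^{1/2}$. For a fixed large $R$, define
\[
\rho(t)=\mu(t,0)^{1/2}\|\pa^{\le N}\pa\phi\|_{L^2(r\le R)}+\|\pa^{\le N-1}P\phi\|_{L^2(r\le R)}+\|\pa^{\le1}\phi\|_{L^2(r\le R)}.
\]
Since $\mu(t,x)\sim\mu(t,0)$ for $r\le R$, we have $\sup\rho^2+\int_0^T\rho^2\,dt\ls\cB$.

For a stationary vector field $Y$ we use the current
\[
J_Y^\alpha[v]=\re\big(-g^{\alpha\beta}\pa_\beta v\cdot Y\bar v+\tfrac12Y^\alpha g^{\beta\gamma}\pa_\beta v\cdot\pa_\gamma\bar v\big).
\]
Let $\tilde J_Y$ be the same expression with $g-h$ in place of $g$. Then $\tilde J_Y=J_Y+O(\mu|\pa v|^2)$. By the symmetry of $h$,
\begin{equation}\label{div}
\pa_\alpha\tilde J^\alpha_Y=-\re(P_hv\cdot Y\bar v)+O(|\pa v|^2).
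\end{equation}
When $Y=\pa_t$ the error is $O(\mu|\pa v|^2)$. We write $J=J_{\pa_t}$, and from now on reserve $Y$ for the timelike field $\pa_t+(g^{0j}/g^{00})\pa_j$.

Let $v=\pa_t^k\phi$ with $k\le N$, and let $W$ be a bounded Lipschitz function vanishing near $r=r_0$. Since $[P,\pa_t]=0$, \eqref{moser} and \eqref{div} give
\begin{equation}\label{killing}
\Big|\Big[\int_\Sigma WJ^0[v]\,dx\Big]_0^t-\int_0^t\!\!\int_\Sigma J^\alpha[v]\,\pa_\alpha W\,dx\,ds\Big|\ls\|\pa^{\le1}W\|_{L^\infty}\,(\cG+\eps_1^2\cE_N).
\end{equation}

Finally, $g^{ij}$ is elliptic for $r\ge R_1$. We apply interior estimates on unit balls to $\pa_t^j\phi$ and induct on the number of spatial derivatives. For $k\le N$, and for either weight $\omega=1$ or $\omega=\mu(t,\cdot)$, this gives
\begin{equation}\label{elliptic}
\int_{r\ge2R_1}\omega|\pa^{\le k}\pa\phi|^2\,dx\ls\int_{r\ge R_1}\omega\Big(\sum_{j\le k}|\pa\pa_t^j\phi|^2+|\pa^{\le k-1}P\phi|^2\Big)dx .
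\end{equation}

\subsection{Rays of nonpositive energy}
All pseudodifferential operators below are classical, scalar, independent of $t$, and properly supported in the interior of $\Sigma$. We refer to \cite[Chapters 18 and 23]{Ho} for the calculus. Only finitely many operators occur, and the radius $R$ in the definition of $\rho$ is chosen large enough for all of them.

Put $E_+=E$ and $E_-(x,\xi)=-E(x,-\xi)$. With $D_t=-i\pa_t$, write
\[
\cP=|g^{00}|^{-1}P=D_t^2+\cP_1D_t+\cP_2 .
\]
Its principal symbol has the distinct roots $-E_\pm$. So there are first order operators $\Lambda_\pm$, with principal symbols $E_\pm$, such that $\Lambda_++\Lambda_-=\cP_1$ and $S=\cP_2-\Lambda_+\Lambda_-$ is smoothing. Define
\begin{equation}\label{half}
u=(D_t+\Lambda_-)\phi,\qquad f=(D_t+\Lambda_+)u=\cP\phi-S\phi .
\end{equation}

We may assume that $\varpi=|\xi|$ for large $r$. By (A3) and compactness there are $\delta_0,c_0>0$ such that
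\[
r<R_1\quad\text{and}\quad H_E\varpi\le-c_0\varpi\qquad\text{on }\Gamma=\{E<\delta_0\varpi\}.
\]
Let $\Psi_\Gamma$ be the class of operators of order zero with compactly supported kernel and microsupport in $\Gamma$. The next lemma is a microlocal form of the red-shift estimate of Dafermos and Rodnianski \cite{DR}, close to Vasy's estimates at radial points \cite{Va}. The difference is that it covers all of $\Gamma$, and that its error terms have fixed order $m$.

\begin{lemma}\label{lem:red}
If $m$ is large enough, depending only on $P$, then every $\Pi\in\Psi_\Gamma$ satisfies
\[
\sup_{t\le T}\|\Pi u\|_{H^N}^2+\int_0^T\|\Pi u\|_{H^N}^2\,dt\ls\cB .
\]
\end{lemma}

\begin{proof}
We prove the bound with $H^s$ in place of $H^N$, for all $\Pi$, by induction over $s=m,m+\frac12,\dots,N$. For $s=m$ it follows from the definition of $X_m$.

Given $\Pi$, let
\[
b=\varpi^{s-1}\chi(E/\varpi)\zeta(r).
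\]
Here $\zeta$ is a boundary cutoff, and $\chi\ge0$ is nonincreasing, equal to $1$ on a neighbourhood of $(-\infty,0]$, and supported in $(-\infty,\delta_0)$. We choose them so that $b$ is elliptic on the microsupport of $\Pi$. Since $H_EE=0$, the ratio $E/\varpi$ increases along the flow in $\Gamma\cap\{E>0\}$. Thus both cutoffs are nonincreasing along the flow, and
\begin{equation}\label{monotone}
H_Eb\le-c_0(s-1)b .
\end{equation}
Let $B$ be a quantisation of $b$ with compactly supported kernel, and put $v=Bu$. Choose $\Pi'\in\Psi_\Gamma$ microlocally equal to the identity near $\supp b$.

By \eqref{half}, $D_tu=-\Lambda_+u+f$ and $D_t^2u=\Lambda_+^2u-\Lambda_+f+D_tf$. Hence
\[
\cP v=Cu+B(D_t+\Lambda_-)f+B_1f,
\]
where $B_1=[\Lambda_+,B]+[\Lambda_-,B]$ has order $s-1$, and
\[
C=[B,\Lambda_+]\Lambda_+-\Lambda_-[B,\Lambda_+]+[\Lambda_+,\Lambda_-]B+SB .
\]
The operator $C$ has order $s$ and microsupport in $\supp b$. Its principal symbol is $i(E_+-E_-)H_Eb+O(|\xi|)b$, where the $O(|\xi|)$ factor does not depend on $s$ or on the cutoffs.

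Let $\mathsf B=B(D_t+\Lambda_-)$, so that $v=\mathsf B\phi$. Put $\hat h=h/|g^{00}|$ and $\hat F=F/|g^{00}|$. Then
\[
|g^{00}|^{-1}P_hv-Cu=[\mathsf B,\hat h]\pa^2\phi+\hat h[\mathsf B,\pa^2]\phi+\mathsf B\hat F+B_1f-\mathsf BS\phi .
\]
We use the commutator estimate \cite[\S3.6]{Ta}: for $A$ of order $j>0$,
\[
\|[A,\hat h]w\|_{L^2}\ls\|\hat h\|_{\mathrm{Lip}}\|w\|_{H^{j-1}}+\|\hat h\|_{H^j}\|w\|_{L^\infty}.
\]
Together with Moser's inequalities in $x$, it shows that the right side of the previous identity is $O(\rho)$ in $L^2$. No term there contains more than $s+1\le N+1$ derivatives of $\phi$. Moser's inequalities also give
\begin{equation}\label{Bf}
\|B\cP\phi\|_{L^2}\ls\mu(t,0)\|\pa^{\le N}\pa\phi\|_{L^2(r\le R)}.
\end{equation}

Next, $Yv=B_2u+iBf$, where $B_2$ has microsupport in $\supp b$ and principal symbol $-\frac i2(E_+-E_-)b$. Similarly,
\[
\|\pa v\|_{L^2}\le C_0\|v\|_{H^1}+O(\|\Pi'u\|_{H^{s-1/2}}+\rho),
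\]
with $C_0$ independent of $s$. By \eqref{Bf}, and since $S$ is smoothing, the pairing of $|g^{00}|Cu$ with $Bf$ is $O(\rho^2)$. Let $\mathfrak E=\int\tilde J_Y^0[v]\,dx\sim\|\pa v\|_{L^2}^2$. From \eqref{div} we obtain
\[
\frac{d\mathfrak E}{dt}+\|v\|_{H^1}^2\le\re\la Au,u\ra+O\big(\|\Pi'u\|_{H^{s-1/2}}^2+\rho^2\big).
\]
Here $A$ has order $2s$, microsupport in $\supp b$, and principal symbol with real part at most
\[
\tfrac12|g^{00}|(E_+-E_-)^2\,bH_Eb+C_1|\xi|^2b^2 .
\]
The constant $C_1$ depends only on $P$. By \eqref{monotone}, this symbol is nonpositive for all $s\ge m$ once $m$ is large. The sharp G\aa rding inequality then gives $\re\la Au,u\ra\le O(\|\Pi'u\|_{H^{s-1/2}}^2+\rho^2)$.

Integrate in time and use the induction hypothesis for $\Pi'$. Since $\|\Pi u\|_{H^s}\ls\|v\|_{H^1}+\rho$, the induction is complete.
\end{proof}

\subsection{Positivity of the conserved current}
We now fix $m$ as in Lemma \ref{lem:red}. For $v=\pa_t^k\phi$, the current $J[v]$ has a sign modulo the part of $u$ in $\Gamma$.

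\begin{lemma}\label{lem:garding}
Let $m<k\le N$ and $v=\pa_t^k\phi$. Let $\eta,\tilde\eta$ be real, smooth and compactly supported in the interior of $\Sigma$, with $\tilde\eta=1$ near $\supp\eta$. There are $\Pi\in\Psi_\Gamma$ and $c>0$ such that, with
\[
\mathfrak l(t)=\|\tilde\eta\,\pa^{\le k}\phi\|_{L^2}+\|\Pi u\|_{H^k}+\rho,
\]
we have
\begin{equation}\label{gard1}
c\|\eta\,\pa^{k+1}\phi\|_{L^2}^2\le\int\eta^2J^0[v]\,dx+O(\mathfrak l^2).
\end{equation}
If $\supp\eta\subset\{r_0<r<r_1\}$, then also
\begin{equation}\label{gard2}
c\|\eta\,\pa^{k+1}\phi\|_{L^2}^2\le-\int\eta^2J^r[v]\,dx+\frac{d\mathfrak m}{dt}+O(\mathfrak l^2),
\end{equation}
for a function $\mathfrak m(t)$ with $|\mathfrak m|\ls(\cE_k^{1/2}+\mathfrak l)\mathfrak l$.
\end{lemma}

\begin{proof}
Put $p_\pm=(-E_\pm,\xi)$ and $u_1=\eta u$. Since $\phi$ is real, $u+\bar u=(\Lambda_-+\bar\Lambda_-)\phi$. The operator on the right is elliptic, with principal symbol $E_--E_+$. Hence $\phi$ and $\pa_t\phi$ can be expressed in terms of $u$ and $\bar u$, modulo smoothing operators. We eliminate higher time derivatives with the equation. For each multi-index $I$ with $|I|=k+1$, this gives
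\[
\eta\,\pa^I\phi=2\re(A_Iu_1)+O_{L^2}(\mathfrak l),
\]
where $A_I$ has order $k$ and principal symbol $-(ip_+)^I/(E_+-E_-)$. In particular, $\|\eta\,\pa^{k+1}\phi\|_{L^2}\ls\|u_1\|_{H^k}+\mathfrak l$ and $\|u_1\|_{H^k}\ls\cE_k^{1/2}+\mathfrak l$.

Let $q$ be the symmetric bilinear form associated with $J^0$ or with $-J^r$. Then
\[
\int\eta^2q(\pa v,\pa v)\,dx=2\re\la Au_1,u_1\ra+2\re\la A'u_1,\bar u_1\ra+O\big(\mathfrak l\|u_1\|_{H^k}+\mathfrak l^2\big).
\]
Both $A$ and $A'$ have order $2k$. The principal symbol of $A$ is $E^{2k}q(p_+,p_+)/(E_+-E_-)^2$, and that of $A'$ is a multiple of $q(p_+,p_-)$.

On $p_+$ the current equals
\[
E\,g^{\alpha\beta}p_{+\beta}=\tfrac12|g^{00}|(E_+-E_-)\,E\,(1,\pa_\xi E).
\]
So in both cases $q(p_+,p_+)>0$ wherever $E>0$ over $\supp\eta$. Choose $\Pi_0\in\Psi_\Gamma$ elliptic on $\{E\le0\}$ over $\supp\eta$, and put $\Pi=\Pi_0\eta$. Adding a large multiple of $\Pi_0^*\la D\ra^{2k}\Pi_0$ to $A$ makes the principal symbol positive there. G\aa rding's inequality then gives $c\|u_1\|_{H^k}^2\le\re\la Au_1,u_1\ra+O(\mathfrak l^2)$.

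For $J^0$ we have $2q(p_+,p_-)=-g^{00}E_+E_-+g^{ij}\xi_i\xi_j=0$. So $A'$ has order $2k-1$, and \eqref{gard1} follows by Cauchy--Schwarz.

For $-J^r$ we remove the term with $A'$ by a normal form. By \eqref{half}, $(D_t+\Lambda_+)u_1=O_{H^{k-1}}(\mathfrak l)$. By conjugation, $\bar u_1$ satisfies a similar equation with principal symbol $E_-$. Choose $A''$ of order $2k-1$ whose principal symbol, multiplied by $-i(E_+-E_-)$, is that of $A'$. Then
\[
\frac d{dt}\la A''u_1,\bar u_1\ra=\la A'u_1,\bar u_1\ra+O(\mathfrak l\|u_1\|_{H^k}).
\]
This gives \eqref{gard2}, with $\mathfrak m=-2\re\la A''u_1,\bar u_1\ra$.
\end{proof}

\begin{lemma}\label{lem:top}
For every $r'\in(r_0,r_1)$,
\[
\cE_N+\int_0^T\!\!\int_{r\le r'}|\pa^{\le N}\pa\phi|^2\,dx\,dt\ls\cB .
\]
\end{lemma}

\begin{proof}
We prove this with $k$ in place of $N$, for all $r'$, by induction on $k\ge m$. The case $k=m$ is immediate. Let $k>m$. By Lemma \ref{lem:red} and the induction hypothesis, the quantity $\mathfrak l$ of Lemma \ref{lem:garding} satisfies $\sup\mathfrak l^2\ls\cB$. If $\supp\tilde\eta\subset\{r<r_1\}$, it also satisfies $\int_0^T\mathfrak l^2\,dt\ls\cB$.

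Fix $r''\in(r',r_1)$. Choose a boundary cutoff $\zeta$ with $\zeta'>0$ on $[r',r'']$, such that $\sqrt\zeta$ and $\sqrt{\zeta'}$ are smooth. By \eqref{killing} with $W=\zeta$ and $v=\pa_t^k\phi$,
\[
\int\zeta J^0[v](t)\,dx-\int_0^t\!\!\int\zeta'J^r[v]\,dx\,ds\le C\cB .
\]
Let $0\le\chi\le1$ be a smooth compactly supported cutoff equal to $1$ for $r\le2R_1$, and write $\zeta=\zeta\chi^2+(1-\chi^2)$. On the support of $1-\chi^2$ we have $J^0[v]\gtrsim|\pa v|^2$. We apply \eqref{gard1} with $\eta=\chi\sqrt\zeta$ and \eqref{gard2} with $\eta=\sqrt{\zeta'}$, and then \eqref{elliptic} with $\omega=1$. The result is
\begin{equation}\label{outer}
\sup_t\int_{r\ge r'}|\pa^{\le k}\pa\phi|^2\,dx+\int_0^T\!\!\int_{r'\le r\le r''}|\pa^{\le k}\pa\phi|^2\,dx\,dt\ls\cB+(\cB\cE_k)^{1/2}.
\end{equation}

In the layer $r_0\le r\le r_1$ the covector $dr$ is timelike, and $-\tilde J_Y^r[v]\gtrsim|\pa v|^2$. Apply \eqref{div} to $\pa^I\phi$ for all $|I|\le k$. Use the weight $e^{Kr}$, times a cutoff that equals $1$ for $r\le r'$ and vanishes for $r\ge r''$. The flux through $r=r_0$ has the favourable sign. For large $K$, the term in which $e^{Kr}$ is differentiated absorbs the commutators $[P,\pa^I]\phi$ and the error in \eqref{div}. The nonlinear terms contribute $O(\cG)$ by \eqref{moser}, and the errors from the cutoff are bounded by \eqref{outer}. Adding \eqref{outer}, we find
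\[
\cE_k+\int_0^T\!\!\int_{r\le r'}|\pa^{\le k}\pa\phi|^2\,dx\,dt\ls\cB+(\cB\cE_k)^{1/2}.
\]
Absorbing $\cE_k$ completes the induction.
\end{proof}

\subsection{The weight}
\begin{proof}[Proof of Proposition \ref{prop:energy}]
It remains to bound $\cG$. Define
\[
W(t,x)=\sup\Big\{\int_{-\infty}^t\mu(s,\gamma(s))\,ds:\ \gamma\text{ admissible},\ \gamma(t)=x\Big\}.
\]
By \eqref{boot}, $0\le W\ls\eps_1^2$. Translating curves in time, and using $\mu(t+\tau,x)\le e^{|\tau|}\mu(t,x)$, we get $W(t+\tau,x)\le e^{|\tau|}W(t,x)$. Since $\nu\le2$, appending a straight segment gives $W(t,x)\le W(t+2|x-y|,y)$. Therefore $W$ is Lipschitz, and $|\pa W|\ls\eps_1^2$.

In the ball $\{r\le R_1\}$ segments of any speed are admissible. So there $W$ is a nondecreasing function of $t$ alone. At any point of differentiability, appending a short segment of velocity $\mathsf v$ gives
\[
\pa_tW+\mathsf v\cdot\nabla W\ge\mu
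\]
if $\nu|\mathsf v|<1$. By continuity in $\mathsf v$, the same holds if $\nu|\mathsf v|\le1$.

For $r\ge R_1$ the field $\pa_t$ is timelike, so $J[v]$ is future causal. By \eqref{speed},
\[
J^\alpha[v]\,\pa_\alpha W\ge\mu J^0[v]\gtrsim\mu|\pa v|^2\qquad\text{a.e. in }\{r\ge R_1\}.
\]
Apply \eqref{killing} with the weight $\zeta W$, where $\zeta$ is a boundary cutoff. The region $r\le R_1$ contributes at most
\[
C\cE_N\int_0^T\pa_tW(t,0)\,dt+C\eps_1^2\int_0^T\!\!\int\zeta'|\pa v|^2\,dx\,dt\ls\eps_1^2\cB,
\]
by Lemma \ref{lem:top}. The terms at times $0$ and $T$ obey the same bound. Hence
\[
\sum_{k\le N}\int_0^T\!\!\int_{r\ge R_1}\mu\,|\pa\pa_t^k\phi|^2\,dx\,dt\ls\eps_1^2\cB .
\]
By \eqref{elliptic} with $\omega=\mu$ and by \eqref{moser}, the part of $\cG$ in $\{r\ge2R_1\}$ is $O(\eps_1^2\cB)$. The remaining part is at most $C\cE_N\int\mu(t,0)\,dt\ls\eps_1^2\cB$, because constant curves are admissible.

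Thus $\cG+\eps_1^2\cE_N\ls\eps_1^2\cB$. For small $\eps_1$ it follows that $\cB\ls\eps^2+\|\phi\|_{X_m}^2$. With Lemma \ref{lem:top}, this proves the proposition.
\end{proof}

\section{Global existence and scattering}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m$ from Proposition \ref{prop:energy} and the corresponding $m'$ from Proposition \ref{prop:linear}. Let $N=\max(m,m')+1$.

The standard local theory applies to \eqref{eq:problem}, since the boundary remains an outflow boundary for small $h$. It provides a unique solution, which continues and keeps any higher regularity of the data as long as $\|\pa\phi\|_{H^N}$ stays small. On $[0,1]$ the left side of \eqref{boot} is $O(\eps)$. By approximation, it suffices to prove uniform bounds for smooth data.

Suppose that \eqref{boot} holds on $[0,T]$ with $T\ge1$. Sobolev embedding gives $\|\alpha_Q\|_{\ell^4}\ls\|\pa^{\le5}\pa\phi\|_{L^4}$. By \eqref{moser} and H\"older's inequality,
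\begin{equation}\label{source}
\|\pa^{\le N-1}P\phi\|_{L^{4/3}}\ls\|\alpha_Q\|_{\ell^4}\,\big\|\alpha_Q\|\pa^{\le N}\pa\phi\|_{L^2(Q)}\big\|_{\ell^2}\ls\|\phi\|_{X_m}\cG^{1/2}.
\end{equation}
Proposition \ref{prop:energy} gives $\cG^{1/2}\ls\eps_1$. So Proposition \ref{prop:linear} yields
\[
\|\phi\|_{X_m}\ls\eps+\eps_1\|\phi\|_{X_m}.
\]
For small $\eps_1$ we get $\|\phi\|_{X_m}\ls\eps$, and then $\cE_N\ls\eps^2$ by Proposition \ref{prop:energy}. This improves \eqref{boot} if $\eps_0\ll\eps_1$. The norms in \eqref{boot} are continuous in $T$. Hence the solution is global and satisfies \eqref{mainbound}.

By \eqref{mainbound} and Sobolev embedding, $\|\pa\phi(t)\|_{L^\infty}\to0$. Interpolation with the bound on $\|\phi(t)\|_{L^6}$ gives $\|\phi(t)\|_{L^\infty}\to0$.

For scattering, let $\chi$ be as in Step 3 of the proof of Proposition \ref{prop:linear}. Then
\[
P_1(\chi\phi)=\chi P\phi+[P,\chi]\phi .
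\]
The first term lies in $L^{4/3}$ with $N-1$ derivatives, by \eqref{source}, and the second lies in $LE^*$. Apply \eqref{dual} and \eqref{LE1} on time intervals tending to infinity. They show that $U(-t)(\chi\phi,\chi\pa_t\phi)(t)$ is Cauchy in $\cH$. Its limit is the data of $w$. Finally, the energy of $(1-\chi)\phi$ tends to zero by the $LE^1$ bound in \eqref{mainbound}.
\end{proof}

\section{The Kerr spacetime}\label{sec:kerr}

Let $|a|<M$, and use the ingoing Kerr coordinates $(v,\fr,\theta,\varphi_*)$. Put $\mathcal D=\fr^2-2M\fr+a^2$ and $\varrho^2=\fr^2+a^2\cos^2\theta$. Then
\begin{equation}\label{kerr}
\varrho^2g_K^{-1}=\mathcal D\,\pa_\fr^2+2\big((\fr^2+a^2)\pa_v+a\pa_{\varphi_*}\big)\pa_\fr+\pa_\theta^2+\Big(a\sin\theta\,\pa_v+\frac{\pa_{\varphi_*}}{\sin\theta}\Big)^2 .
\end{equation}
The event horizon is at $\fr_+=M+\sqrt{M^2-a^2}$. Fix $\fr_0\in(M,\fr_+)$ and consider the region $\fr\ge\fr_0$. Let $\chi(\fr)$ be a cutoff that goes from $0$ to $1$ in $\fr>3M$. Define $t$ and $\varphi$ by
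\[
dt=dv-\Big(1-\chi+\chi\,\frac{\fr^2+a^2}{\mathcal D}\Big)d\fr,\qquad d\varphi=d\varphi_*-\chi\,\frac a{\mathcal D}\,d\fr .
\]
By \eqref{kerr}, the covector $dv-\kappa\,d\fr$ is timelike for $\kappa=1$, and also for $\kappa=(\fr^2+a^2)/\mathcal D$ when $\fr>\fr_+$. By convexity, $dt$ is timelike. For large $\fr$ these are the Boyer--Lindquist coordinates. Let $x\in\R^3$ have polar coordinates $(r,\theta,\varphi)$ with $r=\fr-M$.

\begin{proof}[Proof of Theorem \ref{thm:kerr}]
The volume form is $\varrho^2r^{-2}\,dt\,dx$. So $P=\varrho^2r^{-2}\Box_{g_K}$ has the required form, with $g^{\alpha\beta}=\varrho^2r^{-2}g_K^{\alpha\beta}$. The factor $\varrho^2r^{-2}$ can be absorbed into $h$ and $F$. We check the four assumptions.

\emph{Assumption \textup{(A1)}.} Up to symbols of order $-2$, we have $g_K^{00}=-1-2M/r$, $g_K^{0j}=0$, $g_K^{ij}=(1-2M/r)\delta^{ij}$ and $\varrho^2r^{-2}=1+2M/r$. This gives (A1) with $\sigma=1$.

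\emph{Assumption \textup{(A2)}.} For $\fr_0\le\fr<\fr_+$ we have $\varrho^2g_K^{-1}(d\fr,d\fr)=\mathcal D<0$ and $\varrho^2g_K^{-1}(dt,d\fr)=2M\fr>0$. So $\fr$ strictly decreases along future directed rays.

\emph{Assumption \textup{(A3)}.} For the null covector $p=-E\,dt+\xi\cdot dx$, let $\varpi_0=p(\pa_\fr)$, where $\pa_\fr$ is taken in the ingoing coordinates. The field $-\pa_\fr$ is null and future directed, so $\varpi_0\ge0$. Equality holds only if the velocity of the ray is a positive multiple of $-\pa_\fr$. In that case $E>0$, because $g_K(\pa_\fr,\pa_v)=1$. Hence $\varpi_0>0$ on $\{E\le0\}$.

On the null cone, the Hamiltonian flow of \eqref{kerr} is a positive reparametrisation of the flow of $H_E$. Since $p(\pa_v)=-E$, Hamilton's equation for $\varpi_0$ is
\[
\dot\varpi_0=-2(\fr-M)\varpi_0^2+4\fr E\varpi_0 .
\]
This is negative on $\{E\le0\}$, because $\fr>M$. Any positive homogeneous $\varpi$ equal to $\varpi_0$ near that set satisfies (A3).

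\emph{Assumption \textup{(A4)}.} Let $Pz=0$, with smooth data supported in $\{r\le R\}$, where $R$ is large. We use the following result of Dafermos, Rodnianski and Shlapentokh-Rothman \cite[Theorem 3.2 and Corollary 3.1]{DRS}; see also \cite{Mos}. In the region $\{t\ge0,\ \fr\ge\fr_+,\ r\le R\}$, every derivative of $z$ is bounded, and $|z|\ls\la t\ra^{-7/5}$. Each constant is controlled by finitely many derivatives of the data. By interpolation,
\begin{equation}\label{decay}
|\pa^Iz|\ls_I\la t\ra^{-4/3}
\end{equation}
in that region, with the same kind of dependence on the data.

To extend \eqref{decay} to $\fr_0\le\fr<\fr_+$, let $z_1$ be a Seeley extension in $\fr$ of $z|_{\fr\ge\fr_+}$. It satisfies \eqref{decay} for $\fr\ge\fr_0$. The difference $y=z-z_1$ is smooth and vanishes for $\fr\ge\fr_+$, and so does $Py=-Pz_1$. Hence every derivative of $Py$ is $O(\la t\ra^{-4/3}(\fr_+-\fr)^K)$ for every $K$.

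For small $c>0$, the covector $-d\fr-c(\fr_+-\fr)\,dt$ is causal in $\fr_0\le\fr\le\fr_+$, with the same orientation as $dt$. Therefore $-J_Y^r\ge c(\fr_+-\fr)J_Y^0$ there. By \eqref{div} with $h=0$, the energy
\[
\mathfrak E=\sum_{|I|\le j}\int_{\fr<\fr_+}(\fr_+-\fr)^{-K}J_Y^0[\pa^Iy]\,dx
\]
satisfies $\mathfrak E'\le(C_j-cK)\mathfrak E+O(\la t\ra^{-8/3})$, with $C_j$ independent of $K$. Taking $K$ large gives $\mathfrak E\ls\la t\ra^{-8/3}$. Since $j$ is arbitrary and $y$ vanishes on the horizon, \eqref{decay} holds on all of $\Sigma\cap\{r\le R\}$.

The function $\la t\ra^{-4/3}$ is integrable. So Duhamel's formula and Young's inequality give the bound in (A4) for the spatial derivatives of $(z,\pa_tz)$, where now $Pz=f$. The remaining derivatives follow from the equation.
\end{proof}

\end{document}
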